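\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathbb T}

\begin{document}

\title[Thin layer models for porous media flow]{Gevrey well-posedness and validity of the thin layer models for miscible porous media flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transverse flow equilibrium system, the standard reduced model for viscous and gravitational fingering, is locally well-posed in the Gevrey class 2. We also prove that it is the limit of the Darcy system in a thin layer, with an error quadratic in the aspect ratio. These results hold in two and three dimensions without monotonicity, convexity or smallness, and the linearized system is ill-posed in every larger Gevrey class. The same estimates justify the boundary layer approximation for convection along a heated vertical wall. In particular, the two dimensional Prandtl equation with zero outer flow is a singular limit of Darcy convection for general Gevrey 2 data.
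\end{abstract}

\maketitle

\section{Introduction and main results}

Miscible flow in a porous medium is described by Darcy's law, coupled to a convection-diffusion equation for the concentration or the temperature. When the flow is nearly parallel, it is customary to neglect the transverse pressure gradient. In a thin layer this gives the \emph{transverse flow equilibrium} (TFE) system, also called the vertical equilibrium model, which goes back to Wooding \cite{W} and Yortsos \cite{Y}. Along a heated vertical wall it gives the boundary layer equation of Cheng and Minkowycz \cite{CM}. Like the Prandtl equation, both models lose a tangential derivative and have no tangential diffusion. The purpose of this paper is to solve them, and to derive them from Darcy's law, for data of Gevrey class 2 and of arbitrary shape and size.

Let $n\in\{1,2\}$, $\TT=\mathbb R/2\pi\mathbb Z$ and $\Omega=\{(x,z):x\in\TT^n,\ z\in I\}$, where $I$ is an interval. Take the diffusivity equal to $\eps^2$, and divide the normal coordinate and the normal velocity by $\eps$. The Darcy system then reads
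\begin{equation}\label{darcy}
\left\{
\begin{aligned}
&\p_tc+u\cdot\nabla_xc+w\p_zc=\p_z^2c+\eps^2\Delta_xc,\\
&\mu(c)u+\nabla_xp=b(c),\qquad \eps^2\mu(c)w+\p_zp=0,\\
&\nabla_x\cdot u+\p_zw=0,\qquad w|_{\p\Omega}=0,\qquad c|_{t=0}=c_0.
\end{aligned}
\right.
\end{equation}
The unknown $c$ takes values in a compact interval $J$. The viscosity $\mu>0$ and the tangential force $b$, with values in $\mathbb R^n$, are real analytic near $J$. We treat two cases.
\begin{itemize}
\item[(L)] \emph{Thin layer.} Here $I=(0,1)$, $\p_zc|_{\p\Omega}=0$ and $\int_\Omega u=0$, and $\eps$ is the aspect ratio. The pressure may contain a part linear in $x$.
\item[(W)] \emph{Heated wall.} Here $I=(0,\infty)$, $c|_{z=0}=g(t,x)$, $c\to0$ as $z\to\infty$, and $(u,\eps w)\in L^2(\Omega)$. We assume $0\in J$ and $b(0)=0$. The Rayleigh number is $\eps^{-2}$.
\end{itemize}
In case (L), a constant mean velocity $\bar V$ is included by passing to the moving frame, which adds $-\mu(c)\bar V$ to $b(c)$.

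The reduced models are obtained by setting $\eps=0$. Let $n=1$ and write $\bar f=\int_0^1f\,dz$. In case (L) we get the TFE system
\begin{equation}\label{tfe}
\p_tc+u\p_xc+w\p_zc=\p_z^2c,\qquad w=-\int_0^z\p_xu\,d\tilde z,\qquad
u=\frac b\mu-\frac1\mu\,\frac{\overline{b/\mu}}{\overline{1/\mu}}.
\end{equation}
For gravitational fingering $u=c-\bar c$, and for viscous fingering $u+1=\mu^{-1}/\overline{\mu^{-1}}$. In case (W) we get the same equation with $u=b(c)/\mu(c)$. If $\mu=1$, $b(c)=c$ and $g=0$, this is exactly the Prandtl equation with zero outer flow.

The TFE velocity law underlies the comparison principles used to bound the speed of fingers; see Menon and Otto \cite{MO1,MO2}, Yortsos and Salin \cite{YS}, and \cite{B}. Some of these works keep the tangential diffusion, which makes the equation parabolic. That term has the same order $\eps^2$ as the terms discarded, and it disappears in the limit. The rigorous results on existence and convergence concern modified models. Armiti-Juber and Rohde \cite{AR1,AR2} derived a Brinkman version of the two-phase model, which has a third order regularizing term, and constructed weak solutions. The thin domain limit for that version is studied in \cite{A}. Petrova, Tikhomirov and Efendiev \cite{PTE} related the travelling waves of the Darcy and TFE systems when the layer is replaced by two tubes. For the heated wall, the mathematical literature deals mostly with similarity solutions; see \cite{BH}. To our knowledge, neither the well-posedness of \eqref{tfe} nor the limit $\eps\to0$ in \eqref{darcy} has been established before.

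One expects analytic data to be accessible by a Cauchy--Kowalevski argument. The difficulty is to go below analyticity. The Prandtl equation is well-posed in the Gevrey class 2 for general data. This was proved by Dietert and G\'erard-Varet \cite{DG} in two dimensions and by Li, Masmoudi and Yang \cite{LMY} in three; see \cite{WZ} for compressible layers. The index matches the instability found by G\'erard-Varet and Dormy \cite{GD}; see also De Anna and Kortum \cite{DK}. These results do not survive the addition of an unknown pressure. The hydrostatic Navier--Stokes system has instabilities that rule out general non-analytic data \cite{R}, and its Gevrey theory assumes convexity \cite{GMV}. Likewise, Prandtl expansions for the Navier--Stokes equations can be unstable \cite{Gr}, and their justification uses analyticity \cite{SC} or concavity \cite{GMM}. System \eqref{darcy} also has an unknown pressure, and we show that here it creates no such obstruction.

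\medskip
\noindent\textbf{Notations.} We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, and
\begin{gather*}
U=(u,w),\qquad \nabla=(\nabla_x,\p_z),\qquad \nabla_\eps=(\eps\nabla_x,\p_z),\qquad \Delta_\eps=\eps^2\Delta_x+\p_z^2,\\
\Lambda=(1-\Delta_x)^{1/2},\qquad \jb k=(1+|k|^2)^{1/2},\qquad E=\operatorname{diag}(1,\dots,1,\eps).
\end{gather*}
Thus $EU=(u,\eps w)$. For $0\le\eps\le1$, let $\HH_\eps$ be the space of fields $U$ with $w=-\int_0^z\nabla_x\cdot u\,d\tilde z$ and $EU\in L^2(\Omega)$. In case (L) we also require $w|_{z=1}=0$ and $\int_\Omega u=0$. Given $c$ and $G\in L^2(\Omega)^{n+1}$, the Lax--Milgram lemma gives a unique $U\in\HH_\eps$ with
\begin{equation}\label{weak}
(\mu(c)EU,EY)=(G,EY)\qquad\text{for all }Y\in\HH_\eps.
\end{equation}
This is the weak form of $\mu(c)E^2U+\nabla p=EG$. For $G=(b(c),0)$ the solution is the velocity in \eqref{darcy}, and we denote it by $\VV_\eps[c]$. Finally,
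\[
\delta_\eps=\eps^2\ \text{ in case (L)},\qquad \delta_\eps=\eps\ \text{ in case (W)}.
\]

\begin{definition}
For $\rho>0$, the space $X_\rho$ consists of the functions on $\Omega$ for which
\[
\norm f_{X_\rho}=\sum_{j=0}^2\sup_{z\in I}\,e^z\big\|e^{\rho\Lambda^{1/2}}\p_z^jf(\cdot,z)\big\|_{L^2(\TT^n)}<\infty.
\]
\end{definition}

These functions are of Gevrey class 2 in $x$ and have two bounded derivatives in $z$. The weight $e^z$ matters only in case (W). All suprema are essential suprema.

We fix $0<\rho\le1$ and consider $J$-valued data such that
\begin{equation}\label{data}
c_0\in X_{2\rho},\qquad
\begin{cases}
\p_zc_0|_{\p\Omega}=0&\text{in case (L)},\\
e^{2\rho\Lambda^{1/2}}g\in W^{1,\infty}(0,1;L^2(\TT^n)),\quad g(0)=c_0|_{z=0}&\text{in case (W)}.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{data}. There are $T\in(0,1]$ and $C>0$, depending only on $\rho,J,\mu,b$ and on a bound for the norms in \eqref{data}, with the following properties.
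\begin{itemize}
\item[(i)] For every $\eps\in[0,1]$, system \eqref{darcy} has a solution $c^\eps$ on $[0,T]$ with $\sup_t\norm{c^\eps(t)}_{X_{\rho/2}}\le C$. It is the only solution that is bounded in $X_{\rho'}$ for some $\rho'>0$. If $\tilde c_0$ satisfies the same hypotheses, with the same $g$, then
\[
\norm{\tilde c^\eps-c^\eps}_{L^\infty([0,T]\times\Omega)}\le C\norm{\tilde c_0-c_0}_{X_{2\rho}}.
\]
\item[(ii)] For every $\eps\in(0,1]$,
\[
\norm{c^\eps-c^0}_{L^\infty([0,T]\times\Omega)}+\norm{u^\eps-u^0}_{L^\infty([0,T]\times\Omega)}\le C\delta_\eps.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By interpolation, $\p_zc^\eps-\p_zc^0=O(\delta_\eps^{1/2})$ uniformly. In case (W) the heat flux through the wall is therefore given to leading order by the boundary layer equation. In the Prandtl case mentioned above, solvability at $\eps=0$ is the result of \cite{DG,LMY}, in slightly different spaces. What is new there is the uniform bound and the convergence.
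\end{remark}

Our second result shows that the index 2 is optimal at the linear level. System \eqref{tfe} with $u=c-\bar c$ has the exact solution $c_s=e^{-4\pi^2t}\cos2\pi z$, which describes straight fingers. A linearized perturbation $e^{ikx}\theta(t,z)$ satisfies
\begin{equation}\label{mode}
\p_t\theta+ikc_s\theta-ik(\p_zc_s)\int_0^z(\theta-\bar\theta)\,d\tilde z=\p_z^2\theta,\qquad \p_z\theta|_{z=0,1}=0.
\end{equation}
Let $S_k(t)$ be the operator $\theta(0)\mapsto\theta(t)$ on $L^2(0,1)$.

\begin{theorem}\label{sharp}
There is $t_0>0$ such that, for every $t\in(0,t_0]$,
\[
\limsup_{\mathbb N\ni k\to\infty}\ k^{-1/2}\log\sup_{0\le s\le t}\norm{S_k(s)}\ge t/2.
\]
In particular, if $\sigma>2$, no bound $\norm{S_k(s)}\le Ce^{C|k|^{1/\sigma}}$ holds on any interval $0\le s\le t$.
\end{theorem}

Section \ref{s2} explains the method and states the a priori estimates. They are proved in Sections \ref{s3}--\ref{s5}. Section \ref{s6} contains the proofs of the two theorems.

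\section{A priori estimates}\label{s2}

\subsection{The mechanism on a model problem}\label{model}
Linearize \eqref{tfe}, with $u=c-\bar c$, around $c_s$. With $P=\p_t+c_s\p_x-\p_z^2$ we find
\[
P\theta+\omega\p_zc_s=0,\qquad \omega=-\int_0^z\p_x(\theta-\bar\theta)\,d\tilde z.
\]
The term containing $\omega$ loses one derivative. Following Dietert and G\'erard-Varet \cite{DG}, solve $P\eta=\omega$ with $\eta=0$ on the boundary. Following Li, Masmoudi and Yang \cite{LMY}, put $\lambda=\theta+\eta\p_zc_s$, so that $\omega$ cancels in $P\lambda$. If we write $\p_z\eta=-\p_x\xi$, then at nonzero frequencies
\begin{equation}\label{toy}
P\xi=\lambda-\bar\theta,\qquad P\lambda=2(\p_z^2c_s)\,\p_x\xi.
\end{equation}
Without $\bar\theta$, this is the structure found in \cite{LMY}. One lost derivative is shared between two equations, which leads to the Gevrey index 2.

The pressure term $\bar\theta$ is as singular as $\p_x\xi$, so a direct estimate of it would require analyticity. However, it is independent of $z$, while $\bar\xi=0$. It therefore drops out of the energy estimate for $\xi$.

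To keep this orthogonality for general flows and for $\eps>0$, we regard $(\xi,\eta)$ as a divergence-free vector field. It is a diffusive version of the Lagrangian displacement used in stability theory \cite{FR}. Darcy's law becomes an evolution equation for this field. The perturbed pressure does no work in it, and the background pressure enters only through its Hessian, which is bounded in the unscaled variables. This agrees with the classical fact that parallel buoyant flow in a vertical porous slab is linearly stable \cite{Gi}.

\subsection{Gevrey norms}
For $0\le\tau\le1$ and $s\ge0$, set $A_s=\Lambda^se^{\tau\Lambda^{1/2}}$ and
\[
|f|_s=\norm{A_sf}_{L^2(\TT^n)},\qquad \norm f_s=\Big(\int_I|f|_s^2\,dz\Big)^{1/2},\qquad [f]_s=\sup_{z\in I}|f|_s.
\]
For $U\in\HH_\eps$ we have $|w(z)|_s\le z^{1/2}\norm u_{s+1}$, and hence
\begin{equation}\label{hardy}
\norm{e^{-z/2}w}_s\le C\norm u_{s+1}.
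\end{equation}
The following calculus is of a standard type; compare \cite{LO}. We use the product and composition bounds without further mention.

\begin{lemma}\label{calc}
Let $m\ge3$, $0\le s\le m$ and $|\beta|\le1$. Let $B$ be either $A_s$ or the Fourier multiplier $\min(A_s,N)$, $N\ge1$. With constants independent of $\tau$ and $N$,
\begin{gather}
\norm{\Lambda^\beta[B,f]\psi}_{L^2(\TT^n)}\le C|f|_{m+|\beta|}\norm{\Lambda^{\beta-1/2}B\psi}_{L^2(\TT^n)},\label{comm}\\
|f\psi|_s\le C|f|_m|\psi|_s.\notag
\end{gather}
If $\Phi$ is analytic near $J$, $c$ is $J$-valued and $|c|_m\le M$, then $|\Phi(c)|_m\le C(\Phi,m,M)$.
\end{lemma}

\begin{proof}
We claim that for $k,l\in\mathbb Z^n$,
\[
\Big|\frac{B(k)}{B(l)}-1\Big|\le CA_m(k-l)\jb l^{-1/2}\big(\jb{k-l}^{-2}+\jb l^{-2}\big).
\]
The ratio $B(k)/B(l)$ lies between $1$ and $A_s(k)/A_s(l)$, so we may take $B=A_s$. If $|k-l|\le|l|/2$, the ratio is at most $CA_0(k-l)$, and its logarithm is at most $C|k-l|\jb l^{-1/2}$ in absolute value. Otherwise $\jb k,\jb l\le3\jb{k-l}$, and the left side is at most $CA_0(k-l)(\jb{k-l}/\jb l)^m$. This proves the claim.

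Now $\jb k^\beta\le C\jb{k-l}^{|\beta|}\jb l^\beta$ and $\jb\cdot^{-2}\in\ell^2(\mathbb Z^n)$, so Young's inequality gives \eqref{comm}. The product bound follows from $A_s(f\psi)=fA_s\psi+[A_s,f]\psi$.

Splitting into high and low frequencies gives, for every $d>0$,
\begin{equation}\label{absorb}
\norm{\Lambda^{-1/2}B\psi}_{L^2}\le d\norm{B\psi}_{L^2}+C_d\norm\psi_{L^2}.
\end{equation}
Let $\zeta$ lie on a fixed contour around $J$, and put $\psi=(\zeta-c)^{-1}$ and $B=\min(A_m,N)$. Then $(\zeta-c)B\psi=B1+[B,c]\psi$. By \eqref{comm} and \eqref{absorb}, $\norm{B\psi}_{L^2}\le C$. We let $N\to\infty$ and apply Cauchy's formula.
\end{proof}

From now on, unless stated otherwise, norms at time $t$ are taken with the radius
\[
\tau(t)=\rho-Kt,\qquad 0\le t\le T\le\rho/(2K),
\]
where $K\ge1$ will be chosen large.

\subsection{Auxiliary functions and the two estimates}
Fix $0<\eps\le1$. In order to compare different values of $\eps$ later, we linearize around a solution whose parameter may be smaller.

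\begin{assumption}\label{ass}
The $J$-valued function $c$ solves \eqref{darcy} on $[0,T]$, with $\eps$ replaced by some $\eps_1\in[0,\eps]$, and
\[
\sup_{t\le T}\sum_{j=0}^2[e^z\p_z^jc]_9\le M.
\]
\end{assumption}

For such a $c$, write $\mu=\mu(c)$ and
\[
U=\VV_\eps[c],\qquad P=\p_t+U\cdot\nabla-\Delta_\eps,\qquad a=(b'(c),0)-\mu'(c)EU.
\]
The linearized system for $\theta$ and $V=(v,\omega)\in\HH_\eps$, with sources $R$ and $G$, is
\begin{equation}\label{lin}
P\theta+V\cdot\nabla c=R,\qquad (\mu EV,EY)=(a\theta+G,EY)\quad\text{for all }Y\in\HH_\eps.
\end{equation}
We impose the \emph{homogeneous boundary condition}: $\p_z\theta|_{\p\Omega}=0$ in case (L), and $\theta|_{\p\Omega}=0$ in case (W). We call a function $f$ \emph{regular} if the norms $\norm\cdot_1$ of $f,\p_tf,\nabla f$ and $\nabla^2f$ belong to $L^2(0,T)$.

The auxiliary functions are the field $\Xi=(\xi,\eta)$ defined by
\begin{equation}\label{Xi}
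P\Xi=V+\Xi\cdot\nabla U,\qquad \Xi|_{t=0}=0,\qquad (\p_z\xi,\eta)|_{\p\Omega}=0,
\end{equation}
and the scalar
\begin{equation}\label{lam}
\lambda=\theta+\eta\,\p_zc.
\end{equation}
They lead to the following estimate, in which no derivative is lost between $R$ and $\theta$.

\begin{theorem}[Linear estimate]\label{linear}
There are $K_0$ and $C$, depending only on $M,J,\mu,b$, such that the following holds under Assumption \ref{ass} with $K\ge K_0$. Let $(\theta,V)$ solve \eqref{lin} with the homogeneous boundary condition. Suppose that $\theta$ is regular and $\norm V_1\in L^2(0,T)$. Then
\[
K^2\int_0^T\norm\theta_0^2\,dt\le CK\norm{\theta(0)}_{1/4}^2+C\int_0^T\big(\norm R_0^2+\norm G_{1/2}^2\big)\,dt.
\]
\end{theorem}

For the nonlinear problem, let $h$ solve $\p_th=\p_z^2h$ with the initial and boundary data of $c$. By the compatibility conditions in \eqref{data}, $\p_z^2h$ also solves the heat equation. Its initial value is $\p_z^2c_0$. It has zero Neumann data in case (L), and Dirichlet data $\p_tg$ in case (W). The heat kernels are positive, and we can compare with a constant in case (L) and with $e^{t-z}$ in case (W). Estimating $\p_zh$ by interpolation, we obtain
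\begin{equation}\label{h}
\sup_{t\le T}\sum_{j=0}^2[e^z\p_z^jh]_s\le C_s\qquad\text{for every }s\ge0.
\end{equation}
If $c$ solves \eqref{darcy}, then $\phi=c-h$ satisfies the homogeneous boundary condition and
\begin{equation}\label{phi}
(\p_t-\Delta_\eps)\phi=F:=\eps^2\Delta_xh-U\cdot\nabla c,\qquad \phi|_{t=0}=0.
\end{equation}
We measure $\phi$ by
\[
\NN(t)=\norm\phi_{14}+\norm{\p_z\phi}_{14}+[e^z\phi]_{10}+[e^z\nabla_\eps\phi]_{10}.
\]

\begin{theorem}[Nonlinear estimate]\label{nonlinear}
There are $M,K_1,T_1>0$, depending only on the quantities listed in Theorem \ref{main}, with the following property. Let $0<\eps\le1$, $K\ge K_1$ and $T\le\min(T_1,\rho/(2K))$. Let $c$ be a $J$-valued solution of \eqref{darcy} such that $\Lambda^s\phi$ is regular for every $s$. If $\NN\le1$ on $[0,T]$, then $\NN\le1/2$ on $[0,T]$, and $c$ satisfies Assumption \ref{ass}.
\end{theorem}

\section{Estimate on the velocity}\label{s3}

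In this section time is fixed, and the constants are independent of $\tau,\eps\in[0,1]$.

\begin{proposition}\label{vel}
Let $m\ge3$, and let $c$ be $J$-valued with $[e^{z/2}c]_{m+2}\le M$. Set $U=\VV_\eps[c]$ and $U^0=\VV_0[c]$. Then, with $C$ depending on $m$ and $M$,
\[
[U]_m\le C,\qquad [u-u^0]_m\le C\delta_\eps,\qquad |(w-w^0)(z)|_{m-1}\le C\delta_\eps z.
\]
\end{proposition}

We begin with an $L^2$ bound.

\begin{lemma}\label{ell}
Let $m\ge3$ and $0\le s\le m$, and let $c$ be $J$-valued with $[c]_m\le M$. Then the solution of \eqref{weak} satisfies $\norm{EU}_s\le C(m,M)\norm G_s$.
\end{lemma}

\begin{proof}
Taking $Y=U$ gives $\norm{EU}_{L^2}\le C\norm G_{L^2}$. Taking $Y=B^2U$ with $B=\min(A_s,N)$ gives
\[
(\mu BEU,BEU)=(BG-[B,\mu]EU,\,BEU).
\]
By \eqref{comm} and \eqref{absorb}, $\norm{BEU}_{L^2}\le C\norm G_s+C\norm{EU}_{L^2}$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vel}]
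The last bound follows from the second by integration in $z$. Eliminating the pressure gives
\begin{equation}\label{curl}
\p_z\big(\mu u-b(c)\big)=\eps^2\nabla_x(\mu w).
\end{equation}
Hence $q=\mu(u-u^0)$ satisfies $\p_zq=\eps^2\nabla_x(\mu w)$.

\emph{Case (L).} Lemma \ref{ell} gives $\norm u_{m+2}+\norm{u^0}_{m+2}\le C$, and so $[w]_{m+1}\le C$. Since $\mu u^0-b(c)$ is independent of $z$, we also have $[u^0]_m\le C$.

Put $\tilde q=\eps^2\int_0^z\nabla_x(\mu w)\,d\tilde z$, so that $[\tilde q]_m\le C\eps^2$. Then $\mu u+\nabla_xp|_{z=0}=b(c)+\tilde q$. Thus $U-U^0\in\HH_0$ solves \eqref{weak} with parameter $0$ and source $(\tilde q,0)$. Lemma \ref{ell} gives $\norm q_m\le C\eps^2$. Since $[\p_zq]_m\le C\eps^2$, we conclude that $[q]_m\le C\eps^2$.

\emph{Case (W).} Here $u^0=b(c)/\mu(c)$ and $b(0)=0$, so $[e^{z/2}u^0]_{m+2}\le C$. Hence $\Psi=\int_0^zu^0\,d\tilde z$ satisfies $[\Psi]_{m+2}\le C$. This settles the case $\eps=0$. For $\eps>0$, define
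\[
U^*=\big(\p_z(e^{-\eps z}\Psi),\,-e^{-\eps z}\nabla_x\cdot\Psi\big)\in\HH_\eps.
\]
Then $[w^*]_m\le C$ and $\norm{u^*-u^0}_{m+1}+\norm{\eps w^*}_{m+1}\le C\eps^{1/2}$. The field $U-U^*$ solves \eqref{weak} with source $\mu\,(u^0-u^*,-\eps w^*)$. Therefore
\[
\norm{u-u^*}_{m+1}+\eps\norm{w-w^*}_{m+1}\le C\eps^{1/2}.
\]
On the half line, $[f]_m^2\le2\norm f_m\norm{\p_zf}_m$. For $f=w-w^*$ the two factors are $O(\eps^{-1/2})$ and $O(\eps^{1/2})$, so $[w]_m\le C$. For $f=q$ they are $O(\eps^{1/2})$ and $O(\eps^{3/2})$, so $[q]_m\le C\eps$.
\end{proof}

\section{Estimate on $\Xi$ and $\lambda$}\label{s4}

This section proves Theorem \ref{linear}. Assumption \ref{ass} is in force, and the constants depend only on $M,J,\mu,b$. We proceed through three lemmas. Let $p$ be the pressure associated with $U$, and set
\[
r=Pc,\qquad H=E^{-1}(\nabla^2p)E^{-1}.
\]

\begin{lemma}\label{coef}
We have $\norm r_6\le C\delta_\eps$, and $r=0$ if $\eps_1=\eps$. Moreover,
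\[
[U]_7+[\nabla U]_6+[a]_6+[H]_6+[r]_6+[e^zP\p_zc]_6\le C.
\]
\end{lemma}

\begin{proof}
Proposition \ref{vel} bounds $U$, and hence $a$. The bound on $\nabla U$ follows from \eqref{curl} and incompressibility. The same bounds hold for $U_1=\VV_{\eps_1}[c]$. By Darcy's law, the blocks of the symmetric matrix $H$ are
\[
\nabla_x(b(c)-\mu u),\qquad -\eps\nabla_x(\mu w),\qquad -\p_z(\mu w),
\]
so $H$ is bounded uniformly in $\eps$. The remaining assertions follow from Proposition \ref{vel} and the identities
\[
r=(U-U_1)\cdot\nabla c-(\eps^2-\eps_1^2)\Delta_xc,\qquad P\p_zc=\p_zr-\p_zU\cdot\nabla c.\qedhere
\]
\end{proof}

Write $Z=E\Xi$ and $D=\norm Z_1+\norm\lambda_{1/2}$.

\begin{lemma}\label{eqs}
Problem \eqref{Xi} has a regular solution with $\Xi(t)\in\HH_\eps$. The function $\lambda$ is regular and satisfies the homogeneous boundary condition. We have
\begin{equation}\label{b1}
\norm\theta_0\le CD,\qquad \norm{PZ}_0+\norm{P\lambda}_0\le C\big(D+\norm R_0+\norm G_0\big).
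\end{equation}
Furthermore, there is a field $\Gamma$ such that
\begin{equation}\label{b2}
(\mu PZ,EY)=(\Gamma,EY)\quad\text{for all }Y\in\HH_\eps,\qquad \norm\Gamma_{1/2}\le C\big(D+\norm G_{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{Xi} as $(\p_t-\Delta_\eps)\Xi=V+\Xi\cdot\nabla U-U\cdot\nabla\Xi$. Reflecting $\xi$ evenly and $\eta$ oddly shows that the heat semigroup with these boundary conditions preserves $\HH_\eps$. For $\Xi\in\HH_\eps\cap H^1$,
\[
(\Xi\cdot\nabla U-U\cdot\nabla\Xi)_i=\sum_j\p_j(\Xi_jU_i-U_j\Xi_i).
\]
The tensor on the right is antisymmetric, and its entries with a normal index vanish on $\p\Omega$. Hence this field belongs to $\HH_\eps$. Since $\eps>0$, Picard iteration in the norm $\sup_t(\norm\Xi_1+\norm{\nabla\Xi}_1)$ gives a solution with values in $\HH_\eps$. It is regular by the $L^2$ maximal regularity of the heat equation.

By \eqref{hardy} and incompressibility,
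\begin{equation}\label{eta}
\norm{e^{-z}\eta}_0+\norm{\nabla_\eps\eta}_0\le C\norm Z_1.
\end{equation}
It follows that $\norm\theta_0+\norm{\Xi\cdot\nabla c}_0\le CD$. Lemma \ref{ell} then gives $\norm{EV}_0\le C(D+\norm G_0)$.

Apply $\Xi\cdot\nabla$ to Darcy's law $\mu E^2U+\nabla p=(b(c),0)$ and multiply by $E^{-1}$. This gives
\[
\mu E(\Xi\cdot\nabla U)=a\,(\Xi\cdot\nabla c)-HZ.
\]
Since $PZ=EV+E(\Xi\cdot\nabla U)$, the bound on $\norm{PZ}_0$ follows. Adding the second equation of \eqref{lin}, we obtain \eqref{b2} with
\[
\Gamma=a\,(\theta+\Xi\cdot\nabla c)+G-HZ=a\,(\lambda+\xi\cdot\nabla_xc)+G-HZ.
\]

In $P\lambda$ the two terms $\omega\p_zc$ cancel, and we find
\begin{equation}\label{Plam}
P\lambda=R-v\cdot\nabla_xc+(\Xi\cdot\nabla w)\p_zc+\eta P\p_zc-2\nabla_\eps\eta\cdot\nabla_\eps\p_zc.
\end{equation}
The bound on $\norm{P\lambda}_0$ follows from \eqref{eta} and Lemma \ref{coef}.

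To justify \eqref{Plam}, note that $P\p_zc$ is bounded. By parabolic regularity, $\p_t\p_zc$ and $\p_z^3c$ are locally square integrable. In case (L) this holds across the walls after reflection, and $\lambda$ extends evenly. In case (W), $\lambda$ vanishes on the wall. In both cases $\lambda$ is a finite energy solution of a heat equation with the homogeneous boundary condition and initial value $\theta(0)$. The norm $\norm\cdot_1$ of its source is in $L^2(0,T)$, because $\theta$ and $\Xi$ are regular and $R=P\theta+V\cdot\nabla c$. Hence $\lambda$ is regular.
\end{proof}

\begin{lemma}\label{energy}
Let $\nu=1$ or $\nu=\mu(c)$, and let $0\le s\le3/4$. Let $f$ be regular, with $f=0$ or $\p_zf=0$ on $\p\Omega$. Then
\begin{multline*}
\frac d{dt}(\nu A_sf,A_sf)+\frac KC\norm f_{s+1/4}^2\le2\big(A_s(\nu Pf),A_sf\big)\\
+CK\norm f_s^2+C\big(\norm f_{s+1/4}+\norm{Pf}_0\big)\norm f_{s+1/4}.
\end{multline*}
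\end{lemma}

\begin{proof}
Put $\psi=A_sf$. We take the inner product with $\psi$ in the identity
\[
A_s(\nu Pf)=\nu P\psi+K\nu\Lambda^{1/2}\psi+\nu[A_s,U]\cdot\nabla f+[A_s,\nu]Pf.
\]
The functions $\nabla\mu(c)$ and $(\p_t+U\cdot\nabla)\mu(c)=\mu'(c)(r+\Delta_\eps c)$ are bounded. Integration by parts therefore gives
\[
(\nu P\psi,\psi)\ge\frac12\frac d{dt}(\nu\psi,\psi)+\frac1C\norm{\nabla_\eps\psi}_{L^2}^2-C\norm\psi_{L^2}^2.
\]
By \eqref{comm} with $\tau=0$, the commutator $[\Lambda^{1/4},\nu]$ is bounded on $L^2$. Hence
\[
(\nu\Lambda^{1/2}\psi,\psi)\ge\frac1C\norm f_{s+1/4}^2-C\norm f_s^2.
\]
By \eqref{comm} with $\beta=-1/4$, and since $s\le3/4$,
\[
\norm{\Lambda^{-1/4}[A_s,u]\cdot\nabla_xf}_{L^2}\le C\norm f_{s+1/4},\qquad
\norm{\Lambda^{-1/4}[A_s,\nu]Pf}_{L^2}\le C\norm{Pf}_0.
\]
These terms are paired with $\Lambda^{1/4}(\nu\psi)$ and $\Lambda^{1/4}\psi$, whose $L^2$ norms are at most $C\norm f_{s+1/4}$. Finally, $\norm{[A_s,w]\p_zf}_{L^2}\le C\norm{\p_z\psi}_{L^2}$. The contribution of this term is absorbed by the dissipation, at the cost of $C\norm\psi_{L^2}^2$.
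\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{linear}]
Tangential Fourier multipliers preserve the constraints that define $\HH_\eps$. We may therefore test \eqref{b2} with Fourier truncations of $A_{3/4}^2\Xi$, and obtain
\[
\big(A_{3/4}(\mu PZ),A_{3/4}Z\big)\le\norm\Gamma_{1/2}\norm Z_1.
\]
Also $(A_{1/4}P\lambda,A_{1/4}\lambda)\le\norm{P\lambda}_0\norm\lambda_{1/2}$. Apply Lemma \ref{energy} to the components of $Z$ with $(\nu,s)=(\mu,3/4)$, and to $\lambda$ with $(\nu,s)=(1,1/4)$. By Lemma \ref{eqs}, the energy
\[
\mathcal E=(\mu A_{3/4}Z,A_{3/4}Z)+\norm\lambda_{1/4}^2
\]
satisfies
\[
\mathcal E'+\frac KCD^2\le CK\mathcal E+CD^2+CD\big(\norm R_0+\norm G_{1/2}\big).
\]
For $K\ge K_0$, the term $CD^2$ is absorbed on the left. Since $KT\le1$, the inequalities of Young and Gronwall give
\[
K\int_0^TD^2\,dt\le C\mathcal E(0)+\frac CK\int_0^T\big(\norm R_0^2+\norm G_{1/2}^2\big)\,dt.
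\]
The theorem follows, because $\mathcal E(0)=\norm{\theta(0)}_{1/4}^2$ and $\norm\theta_0\le CD$.
\end{proof}

\section{Estimate on the concentration}\label{s5}

This section proves Theorem \ref{nonlinear}. We assume $\NN\le1$ on $[0,T]$. The constants depend only on the quantities listed in Theorem \ref{main}. In particular, they do not depend on $K$, $T$ or $\eps$.

We use two standard estimates for \eqref{phi}:
\begin{gather}
[e^z\phi(t)]_s+[e^z\nabla_\eps\phi(t)]_s\le Ct^{1/2}\sup_{[0,t]}\,[e^zF]_s,\label{heat1}\\
\norm{\phi(t)}_s^2+\norm{\nabla_\eps\phi(t)}_s^2\le C\int_0^t\norm F_s^2\,dt'.\label{heat2}
\end{gather}
The first follows from Duhamel's formula and reflection. The second follows by testing with $A_s^2\p_t\phi$. Both are first proved with the radius frozen at $\tau(t)$, which is the smallest radius on $[0,t]$.

From $\NN\le1$ and \eqref{h} we get $[c]_{14}\le C$, and then
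\[
[e^{z/2}c]_{12}\le[e^zc]_{10}^{1/2}[c]_{14}^{1/2}\le C.
\]
Proposition \ref{vel}, identity \eqref{curl} and Lemma \ref{ell} now give
\begin{equation}\label{low}
[U]_{10}+[\p_zU]_9+\eps^{-1}[u-u^0]_{10}+\norm{EU}_{14}\le C,
\end{equation}
where $u^0$ is the tangential part of $\VV_0[c]$.

\begin{lemma}[Weighted norms and normal derivatives]\label{normal}
If $T_1$ is small enough, then
\[
[e^z\phi]_{10}+[e^z\nabla_\eps\phi]_{10}\le CT^{1/2},\qquad [e^z\p_z^2\phi]_9\le C.
\]
\end{lemma}

\begin{proof}
We claim that $[e^zF]_{10}\le C$. Only the term $u\cdot\nabla_xc$ needs attention. In case (L) it is controlled by $[c]_{11}$. In case (W) we write
\[
u\cdot\nabla_xc=u^0\cdot\nabla_xc+\eps^{-1}(u-u^0)\cdot\eps\nabla_xc.
\]
In the first term the weight is carried by $u^0=b(c)/\mu(c)$, and in the second by $\eps\nabla_xc$. This proves the claim. The first estimate now follows from \eqref{heat1}.

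By \eqref{low} and \eqref{h}, we have $\p_zF=F_1-w\p_z^2\phi$ with $[e^zF_1]_9\le C$. Let $\mathsf G_t$ be the heat kernel on $\mathbb R$. We extend $F$ evenly and periodically in case (L), and oddly in case (W). Differentiating Duhamel's formula twice gives
\begin{equation}\label{duh}
\p_z^2\phi=\mathcal K(F_1-w\p_z^2\phi)+2\int_0^t\p_z\mathsf G_{t-t'}(z)\,e^{(t-t')\eps^2\Delta_x}F(t')|_{z=0}\,dt'.
\end{equation}
The last term is absent in case (L). Here
\[
\mathcal Kf=\int_0^te^{(t-t')\eps^2\Delta_x}\,\p_z\mathsf G_{t-t'}*f(t')\,dt',
\]
where $f$ is extended with the parity opposite to that of $F$.

Since $\int_0^1|\p_z\mathsf G_t(z)|\,dt\le Ce^{-z}$, the last term in \eqref{duh} is bounded in the norm $\sup_t[e^z\,\cdot\,]_9$. The operators $\mathcal K$ and $f\mapsto\mathcal K(wf)$ have norm at most $CT^{1/2}\le1/2$, both for this norm and for $(\int_0^T\norm\cdot_9^2\,dt)^{1/2}$. The latter norm of $\p_z^2\phi$ is finite. So $\p_z^2\phi$ is the sum of the Neumann series for \eqref{duh}, and this series converges in the former norm as well. The second estimate follows.
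\end{proof}

Thus Assumption \ref{ass} holds with $\eps_1=\eps$, and with a constant $M$ that is independent of $K$, $T$ and $\eps$.

\begin{lemma}[Tangential derivatives]\label{tang}
If $K_1$ is large enough, then $\norm\phi_{14}+\norm{\p_z\phi}_{14}\le CT^{1/2}$.
\end{lemma}

\begin{proof}
Let $\p$ be one of the derivatives $\p_{x_i}$. Then $\theta=\p^{15}\phi$ and $V=\p^{15}U$ solve \eqref{lin} with $\theta(0)=0$ and
\begin{align*}
R&=\eps^2\Delta_x\p^{15}h-U\cdot\nabla\p^{15}h-\sum_{j=1}^{14}\binom{15}j\p^jU\cdot\nabla\p^{15-j}c,\\
G&=a\,\p^{15}h+\Big(\p^{15}\big((b(c),0)-\mu(c)EU\big)-a\,\p^{15}c+\mu E\p^{15}U\Big).
\end{align*}
The regularity required in Theorem \ref{linear} follows from our hypothesis on $\phi$ and Lemma \ref{ell}.

The bracket in $G$ is a finite sum of products. Each product consists of an analytic function of $c$, factors $\p^jc$ with $1\le j\le14$, and at most one factor $E\p^jU$ with $0\le j\le14$. The orders add up to $15$. We estimate a factor of highest order in $\norm\cdot_s$. All other factors have order at most $7$, so they are bounded in $[\,\cdot\,]_3$. Hence
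\[
\norm G_s\le C\big(1+\norm c_{14+s}+\norm{EU}_{14+s}\big),\qquad 0\le s\le1.
\]
In particular $\norm G_0\le C$, and Lemma \ref{ell} gives $\norm{EV}_0\le C(1+\norm\theta_0)$. Summing over $i$ and then taking $s=1/2$, we obtain
\begin{equation}\label{top}
\norm{EU}_{15}+\norm G_{1/2}\le C(1+\norm\phi_{15}).
\end{equation}

Next let $0\le j,l\le14$ with $j+l\le15$. Then
\[
\norm{\p^jU\cdot\nabla\p^lc}_0\le
\begin{cases}
C[U]_{10}\norm{\nabla c}_{14}&\text{if }j\le7,\\
C\norm u_{14}[c]_{11}+C\norm{e^{-z}w}_{14}[e^z\p_zc]_{10}&\text{if }j\ge8.
\end{cases}
\]
By \eqref{hardy} and \eqref{top}, it follows that
\begin{equation}\label{RF}
\norm R_0+\norm F_{14}\le C(1+\norm\phi_{15}).
\end{equation}
Theorem \ref{linear} now gives
\[
K^2\sum_i\int_0^T\norm{\p_{x_i}^{15}\phi}_0^2\,dt\le C\int_0^T\big(1+\norm\phi_{15}^2\big)\,dt.
\]
Since $\norm\phi_0\le1$, for large $K$ we conclude that $\int_0^T\norm\phi_{15}^2\,dt\le CT$. The lemma follows from \eqref{RF} and \eqref{heat2}.
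\end{proof}

Lemmas \ref{normal} and \ref{tang} give $\NN\le CT^{1/2}$. Decreasing $T_1$ if necessary, we obtain Theorem \ref{nonlinear}.

\section{Proof of the main results}\label{s6}

\subsection{Well-posedness and convergence}
We first compare two solutions.

\begin{lemma}\label{stab}
Let $0<\eps\le1$. Let $c$ and $\tilde c$ satisfy Assumption \ref{ass}, with parameters $\eps_1,\eps_2\in[0,\eps]$ and the same boundary data. Put $\theta=\tilde c-c$. Set $\delta=0$ if $\eps_1=\eps_2=\eps$, and $\delta=\delta_\eps$ otherwise. There is $K_2=K_2(M,J,\mu,b)$ such that, for $K\ge K_2$,
\[
\sup_{t,z}\norm{\theta(t,\cdot,z)}_{H^2(\TT^n)}\le C\big(\delta+\norm{\theta(0)}_{1/4}+\norm{\p_z\theta(0)}_0\big).
\]
The constant $C$ depends only on $M,J,\mu,b,K,\rho$.
\end{lemma}

\begin{proof}
Let $\tilde U=\VV_\eps[\tilde c]$ and $V=\tilde U-U$. Let $r$ and $\tilde r$ be the residuals of $c$ and $\tilde c$ in Lemma \ref{coef}. The field $V$ solves \eqref{weak} with source
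\[
(b(\tilde c)-b(c),0)-(\mu(\tilde c)-\mu(c))E\tilde U.
\]
Hence $\norm{EV}_s\le C\norm\theta_s$ for $0\le s\le3$. Moreover, $(\theta,V)$ solves \eqref{lin} with $R=\tilde r-r-V\cdot\nabla\theta$ and
\[
G=\big(b(\tilde c)-b(c)-b'(c)\theta,\,0\big)-\big(\mu(\tilde c)-\mu(c)-\mu'(c)\theta\big)EU-\big(\mu(\tilde c)-\mu(c)\big)EV.
\]
By Taylor's formula and \eqref{hardy},
\begin{equation}\label{quad}
\norm R_0+\norm G_{1/2}\le C\delta+C\norm\theta_1\big([\theta]_4+[e^{z/2}\p_z\theta]_4\big).
\end{equation}

We control the quadratic term by interpolation. For $0<d\le1$,
\[
[\theta]_0+[\p_z\theta]_0\le C\big(d^{-3/2}\norm\theta_0+d\,[\p_z^2\theta]_0\big).
\]
Optimizing in $d$ bounds the left side by $C\norm\theta_0^{2/5}$. Since $[e^{z/2}f]_4^2\le[f]_0[e^zf]_8$, the last bracket in \eqref{quad} is at most $C\norm\theta_0^{1/5}$. Also $\norm\theta_1\le C\norm\theta_0^{8/9}$. As $\frac89+\frac15>1$ and $\norm\theta_0\le C$, the right side of \eqref{quad} is at most $C(\delta+\norm\theta_0)$. For large $K$, Theorem \ref{linear} therefore gives
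\begin{equation}\label{L2}
\int_0^T\norm\theta_0^2\,dt\le C\big(\delta^2+\norm{\theta(0)}_{1/4}^2\big).
\end{equation}

Denote by $\norm\cdot_s'$ the norms with $\tau=0$. We have
\[
(\p_t-\Delta_\eps)\theta=f:=\tilde r-r-\tilde U\cdot\nabla\theta-V\cdot\nabla c.
\]
The bounds above hold for $\tau=0$ as well, so
\[
\norm f_2'\le C\big(\delta+\norm\theta_3'+\norm{\p_z\theta}_2'\big).
\]
Since $\tau(t)\ge\rho/2$, we have $\norm\theta_3'\le C\norm\theta_0$. We apply \eqref{heat2}, now with initial data, together with \eqref{L2} and Gronwall's inequality. This bounds $\sup_t(\norm\theta_2'+\norm{\p_z\theta}_2')$ by the right side of the asserted estimate. Sobolev embedding in $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M,K_1,T_1$ from Theorem \ref{nonlinear}. Set $K=\max(K_1,K_2)$ and $T=\min(T_1,\rho/(2K))$.

\medskip
\noindent\emph{Step 1: existence for $\eps>0$.} In this step the constants may depend on $\eps$. For $s\ge3$, let $Y_s(\phi)=[e^z\phi]_s+[e^z\nabla\phi]_s$. Let $J'$ be a compact neighbourhood of $J$ on which our hypotheses on $\mu$ and $b$ still hold.

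Suppose that $Y_s(\phi)$ is bounded and that $c=h+\phi$ takes values in $J'$. Lemma \ref{ell} bounds $\norm U_{s+1}$. Then \eqref{curl} and incompressibility bound $\norm{\p_zU}_s$, and hence $[U]_s$. The same argument applies to differences. Thus, on such sets, $\phi\mapsto F$ is bounded and Lipschitz from the norm $Y_s$ to the norm $[e^z\,\cdot\,]_s$.

By \eqref{heat1}, Duhamel's formula for \eqref{phi} is a contraction in $\sup_tY_{10}$ on a short time interval. The maximum principle shows that the resulting solution $c$ takes values in $J$. It can therefore be continued within $[0,T]$ as long as $Y_{10}(\phi)$ stays bounded.

The operator $\Lambda^{1/2}\nabla e^{t\Delta_\eps}$ has norm $O(t^{-3/4})$ for $[e^z\,\cdot\,]_s$. Hence a bound on $Y_s(\phi)$ implies a bound on $Y_{s+1/2}(\phi)$. By induction, $\sup_t[e^zF]_s$ is finite for every $s$ on compact subintervals of the interval of existence. Consequently $\Lambda^s\phi$ is regular for every $s$. Duhamel's formula also shows that $\NN$ is continuous, with $\NN(0)=0$.

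By Theorem \ref{nonlinear} and a continuity argument, $\NN\le1/2$ as long as the solution exists in $[0,T]$. So $c^\eps$ exists on all of $[0,T]$ and satisfies Assumption \ref{ass}. In particular, $\sup_t\norm{c^\eps}_{X_{\rho/2}}\le M$.

\medskip
\noindent\emph{Step 2: the limit $\eps\to0$.} For $0<\eps'\le\eps$, Lemma \ref{stab} gives
\[
\sup_{t,z}\norm{c^\eps-c^{\eps'}}_{H^2(\TT^n)}\le C\delta_\eps.
\]
Thus $c^\eps$ converges in this norm, at the rate $\delta_\eps$, to a $J$-valued function $c^0$. The limit inherits the bound in Assumption \ref{ass}. By interpolation, $\nabla c^\eps\to\nabla c^0$ uniformly.

On functions obeying this bound, the map $c\mapsto u$ defined by $\VV_0$ is Lipschitz for the norm $\sup_z\norm\cdot_{H^2(\TT^n)}$. In case (W) this follows from $u=b(c)/\mu(c)$. In case (L) it follows from Lemma \ref{ell} with $\tau=\eps=0$, because $\mu(c)u-b(c)$ is independent of $z$.

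Now let $(u^0,w^0)=\VV_0[c^0]$. Combining this Lipschitz property with Proposition \ref{vel}, we obtain
\[
\sup_{t,z}\norm{u^\eps-u^0}_{H^2(\TT^n)}\le C\delta_\eps.
\]
Hence $w^\eps\to w^0$ in $L^2_{\rm loc}$, and we can pass to the limit in \eqref{darcy}. This proves existence for $\eps=0$. It also proves (ii), since $H^2(\TT^n)\subset L^\infty(\TT^n)$.

\medskip
\noindent\emph{Step 3: dependence on the data and uniqueness.} For $\eps>0$, the Lipschitz estimate in (i) is Lemma \ref{stab} with $\eps_1=\eps_2=\eps$. For the limit system, apply the lemma with $\eps_1=\eps_2=0$ and let $\eps\to0$.

Finally, consider two solutions with the same data that are bounded in $X_{\rho'}$, where $0<\rho'\le1$. After a translation in time, they satisfy Assumption \ref{ass} on every interval of length $\rho'/(4K)$, with $\rho$ replaced by $\rho'/2$. The constant $M$ depends neither on the interval nor on $K$. We fix $K$ large and apply Lemma \ref{stab} in the same way on successive intervals. This shows that the two solutions coincide.
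\end{proof}

\subsection{Optimality of the index}
The instability is of the type found in \cite{GD}, and its link with the harmonic oscillator is known for the Prandtl equation; see \cite{DK} and the references there. To prove growth over a fixed time interval we pass to imaginary frequencies, where the problem is almost self-adjoint.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\alpha(t)=e^{-4\pi^2t}$. For $\zeta\in\mathbb C$, put $P_\zeta=\p_t+i\zeta c_s-\p_z^2$ and consider
\begin{equation}\label{sys}
P_\zeta\xi=\lambda,\qquad P_\zeta\lambda=2i\zeta(\p_z^2c_s)\xi,\qquad (\p_z\xi,\p_z\lambda)|_{z=0,1}=0.
\end{equation}
This system preserves the space of pairs of $L^2$ functions that are odd about $z=1/2$. Fix $t\in(0,1]$, and let $\Sigma(\zeta)$ be the solution operator from time $0$ to time $t$ on that space. It is an entire function of $\zeta$. With $\ell=\int_0^t\alpha\le1$, the energy estimate for $(\jb\zeta^{1/2}\xi,\lambda)$ gives
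\begin{equation}\label{type}
\norm{\Sigma(\zeta)}\le Ce^{\ell|\operatorname{Im}\zeta|+C|\zeta|^{1/2}}.
\end{equation}
Suppose that the $\limsup$ in the theorem is less than $t/2$. We show that this is impossible for $t\le t_0$.

\medskip
\noindent\emph{Step 1: real frequencies.} Let $\zeta=k\in\mathbb Z$. Put $\eta=-ik\int_0^z\xi\,d\tilde z$ and $\theta=\lambda-\eta\p_zc_s$. By oddness, $\eta$ vanishes at both endpoints and $\bar\theta=0$. Moreover,
\[
\p_zP_k\eta=-ik\theta,\qquad (P_k\eta)|_{z=0}=0,\qquad P_k\theta=-(\p_zc_s)P_k\eta.
\]
Hence $P_k\eta=-ik\int_0^z\theta\,d\tilde z$, and $\theta$ solves \eqref{mode}.

The evolution generated by $P_k$ is a contraction in $L^2$, under either Dirichlet or Neumann conditions. Estimating $\eta$, $\lambda$ and $\xi$ in turn, we get
\[
\norm{\Sigma(k)}\le C\jb k^2\sup_{s\le t}\norm{S_k(s)}\le Ce^{t|k|^{1/2}/2}.
\]
Negative $k$ are covered by complex conjugation.

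Let $\chi$ be the Fourier transform of a Gevrey $3/2$ function with integral one and support in $[-1,1]$. Then $\chi(0)=1$, and $|\chi(\zeta)|\le Ce^{-|\zeta|^{2/3}/C}$ for real $\zeta$. Fix $\zeta_0\in\mathbb R$. By \eqref{type}, the matrix elements of $\Sigma(\zeta)\chi(\zeta_0-\zeta)$ are square integrable on $\mathbb R$ and have exponential type at most $2<\pi$. The Shannon sampling formula gives
\[
\Sigma(\zeta_0)=\sum_{k\in\mathbb Z}\Sigma(k)\chi(\zeta_0-k)\frac{\sin\pi(\zeta_0-k)}{\pi(\zeta_0-k)}.
\]
Therefore $\norm{\Sigma(\zeta_0)}\le Ce^{t|\zeta_0|^{1/2}/2}$ for all real $\zeta_0$.

\medskip
\noindent\emph{Step 2: an upper bound at imaginary frequencies.} The function $\Sigma(\zeta)e^{i\ell\zeta-t\sqrt{-i\zeta}}$ is bounded on $\mathbb R$. By \eqref{type}, it is $O(e^{C|\zeta|^{1/2}})$ in the upper half plane. By the Phragm\'en--Lindel\"of principle it is bounded there, so
\begin{equation}\label{upper}
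\norm{\Sigma(i\kappa)}\le Ce^{\ell\kappa+t\sqrt\kappa},\qquad \kappa>0.
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound.} Let $\zeta=i\kappa$ with $\kappa$ large. Then \eqref{sys} has real coefficients. For $0\le s\le t$, set
\[
\gamma(s)=\big(8\pi^2\kappa\alpha(s)\big)^{1/2},\qquad W=\kappa\alpha(s)(1-\cos2\pi z),\qquad y=e^{-\kappa\int_0^s\alpha}(\gamma\xi,\lambda),
\]
and write $\gamma_0=\gamma(0)$. In this step norms and inner products are those of $L^2(0,1)$. The system becomes $y'+Ly=\mathcal By$, where
\[
Ly=(-\p_z^2+W)y-\gamma(y_2,y_1),\qquad \mathcal By=-\big(2\pi^2y_1,\ \gamma(1-\cos2\pi z)y_1\big).
\]
The operator $L$ is self-adjoint, and its time derivative satisfies $L'\le2\pi^2\gamma$.

As in Agmon and Nirenberg \cite{AN}, consider the quotient $Q=(Ly,y)/\norm y^2$. We have $\int_0^1W|y|^2\,dz\le(Q+\gamma)\norm y^2$ and $\gamma^2(1-\cos2\pi z)^2\le16\pi^2W$. As long as $Q\le0$, it follows that $\norm{\mathcal By}^2\le C\gamma_0\norm y^2$. Therefore
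\[
\norm y^2Q'=(L'y,y)-2\norm{(L-Q)y}^2+2\big((L-Q)y,\mathcal By\big)\le C\gamma_0\norm y^2,
\]
where $C$ is an absolute constant.

Take $y_1(0,z)=y_2(0,z)=\varphi(z)-\varphi(1-z)$. Here $\varphi$ is $e^{-\gamma_0z^2/4}$ multiplied by a fixed smooth cutoff, which equals one near $0$ and vanishes for $z\ge1/3$. We have $W|_{s=0}\le\gamma_0^2z^2/4$, and the Gaussian is an eigenfunction of $-\p_z^2+\gamma_0^2z^2/4$ with eigenvalue $\gamma_0/2$. Hence, for large $\kappa$,
\[
Q(0)\le\gamma_0/2-\gamma_0+o(1)\le-\gamma_0/3.
\]
So there is an absolute constant $t_0\in(0,1]$ such that $Q\le-\gamma_0/4$ on $[0,t]$ whenever $t\le t_0$. On this interval, for large $\kappa$,
\[
(\log\norm y)'\ge-Q-\frac{\norm{\mathcal By}}{\norm y}\ge\frac{\gamma_0}4-C\gamma_0^{1/2}\ge\frac{\gamma_0}5.
\]
It follows that $\norm{\Sigma(i\kappa)}\ge(C\gamma_0)^{-1}e^{\ell\kappa+\gamma_0t/5}$. Since $\gamma_0/5=(\sqrt8\,\pi/5)\sqrt\kappa$ and $\sqrt8\,\pi/5>1$, this contradicts \eqref{upper} as $\kappa\to\infty$.
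\end{proof}

\end{document}
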